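\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\dM}{\partial M}

\begin{document}
\title{Uniqueness of static vacuum black holes and equipotential photon surfaces in $n+1$ dimensions\\ via a linear maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the geometric inequalities and uniqueness theorems of Cederbaum--Cogo--Leandro--dos Santos for asymptotically flat static vacuum spacetimes bounded by a connected black hole horizon or equipotential photon surface. If $f$ is the lapse, then $1-f^2$ is a solution and $\|\nabla f\|^{(n-2)/(n-1)}$ is a subsolution of the same linear elliptic equation. Comparing the two functions gives one inequality at infinity and the other at the boundary. The argument treats both kinds of boundary and both signs of the mass at once, and it yields a pointwise bound on the scalar curvature of the horizon in place of an integral one.
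\end{abstract}

\maketitle

\noindent\emph{Mathematics Subject Classification (2020)}: 83C57, 53C24, 35B50\\
\noindent\emph{Keywords}: Static metrics, black holes, photon surfaces, maximum principle.

\section{Introduction and results}\label{sec:intro}
An isolated static black hole in vacuum should be described by the Schwarzschild solution. For a connected horizon in $3+1$ dimensions, this was proved by Israel~\cite{Israel}, M\"uller zum Hagen, Robinson, and Seifert~\cite{MRS}, and Robinson~\cite{Robinson}, who all integrate divergence identities. Reiris~\cite{Reiris} later found a proof by comparison geometry. The method of Bunting and Masood-ul-Alam~\cite{BM} admits several horizons and works in higher dimensions~\cite{Hwang,GIS}, but it rests on the positive mass theorem.

Without that theorem, uniqueness in $n+1$ dimensions is known for a connected horizon whose total scalar curvature is at most that of a round sphere of the same area. Agostiniani and Mazzieri~\cite{AM} obtained this from monotone functions in a conformally cylindrical metric, and Nozawa, Shiromizu, Izumi, and Yamada~\cite{NSIY} from a family of Robinson identities. Cederbaum, Cogo, Leandro, and dos Santos~\cite{CCLS} completed the latter approach and weakened the asymptotic assumptions.

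\emph{Our first aim} is a simpler proof of their main result \cite[Theorem 1.1]{CCLS}, under the same hypotheses. Definitions are given in Section~\ref{sec:prelims}. Throughout, $n\geq3$, $\scal_{\dM}$ is the scalar curvature of the boundary, and its \emph{area radius} $s$ is defined by $|\dM|=|\Sph|\,s^{n-1}$.

\begin{theorem}[Black hole uniqueness]\label{thm:BH}
Suppose that the boundary of an asymptotically flat static vacuum system $(M^n,g,f)$ of mass $m\in\R$ is a connected static horizon. Then
\begin{equation}\label{eq:BH}
\frac{s^{n-2}}{2}\sqrt{\frac{\int_{\dM}\scal_{\dM}\,dS}{(n-1)(n-2)\,|\Sph|\,s^{n-3}}}\;\geq\; m\;\geq\;\frac{s^{n-2}}{2}.
\end{equation}
Consequently $m>0$ and
\begin{equation}\label{eq:BH2}
\int_{\dM}\scal_{\dM}\,dS\geq(n-1)(n-2)\,|\Sph|\,s^{n-3}.
\end{equation}
Each of these three inequalities is an equality precisely when $(M,g,f)$ is the Schwarzschild system of mass $m$.
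\end{theorem}

The same question can be asked when the inner boundary is an equipotential photon surface. Cederbaum and Galloway~\cite{CG} answered it using the positive mass theorem, and Cederbaum, Cogo, and Fehrenbach~\cite{CCF} treated connected boundaries and masses of any sign for $n=3$. \emph{Our second aim} is the corresponding result \cite[Theorem 1.3]{CCLS}. We write it so that both signs of the mass are covered by one formula. Here $H$ is the mean curvature of $\dM$.

\begin{theorem}[Equipotential photon surface uniqueness]\label{thm:photon}
Suppose that the boundary of an asymptotically flat static vacuum system $(M^n,g,f)$ of mass $m\in\R$ is a connected time-slice of an equipotential photon surface, with $f|_{\dM}=f_0\in(0,1)\cup(1,\infty)$. Then
\begin{equation}\label{eq:photon}
\sqrt{\frac{s^2\left(\scal_{\dM}-\frac{n-2}{n-1}H^2\right)}{(n-1)(n-2)(1-f_0^2)}}\;\geq\;\frac{2m}{(1-f_0^2)\,s^{n-2}}\;\geq\;1.
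\end{equation}
Hence, if $f_0<1$, then $m>0$ and $\scal_{\dM}-\frac{n-2}{n-1}H^2\geq(n-1)(n-2)(1-f_0^2)s^{-2}$, and both inequalities are reversed if $f_0>1$. If in addition
\begin{equation}\label{eq:cond}
\scal_{\dM}\leq(n-1)(n-2)\,s^{-2},
\end{equation}
then $(M,g,f)$ is the exterior $\{r\geq s\}$ in the Schwarzschild system of mass $m$.
\end{theorem}

Both theorems follow from a pointwise statement. Let $\nu$ be the unit normal of $\dM$ pointing into $M$, and let $\mathring h$ be the trace-free second fundamental form.

\begin{theorem}[Pointwise geometric inequalities]\label{thm:point}
Let $(M^n,g,f)$ be an asymptotically flat static vacuum system of mass $m\in\R$ with connected boundary, on which $f=f_0\in[0,1)\cup(1,\infty)$ and $\nu(f)=\kappa$ are constant. Define a number $\mu$ and a function $\rho$ on $\dM$ by
\begin{equation}\label{eq:murho}
\mu:=\frac{2m}{(1-f_0^2)\,s^{n-2}},\qquad
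\rho:=\frac{s^2\left(\scal_{\dM}-\frac{n-2}{n-1}H^2+\|\mathring h\|^2\right)}{(n-1)(n-2)(1-f_0^2)}.
\end{equation}
Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $(M,g,f)$ is the Schwarzschild exterior $\{r\geq s\}$ of mass $m$, and $\rho\equiv\mu=1$.
\item[(b)] $\mu>1$, and $\rho>\mu^2$ at every point of $\dM$.
\end{enumerate}
\end{theorem}

\begin{remark}[One point suffices]
On a horizon, $\rho=s^2\scal_{\dM}/((n-1)(n-2))$. Black hole uniqueness therefore holds as soon as \eqref{eq:cond} is satisfied at a single point. For $n=3$, such a point exists by the Gau\ss--Bonnet theorem. In general, averaging $\rho$ over $\dM$ gives the geometric inequalities of \cite[Theorem 1.8]{CCLS} together with their equality cases.
\end{remark}

The proof of Theorem~\ref{thm:point} compares the functions
\begin{equation}\label{eq:uw}
u:=\frac{1-f^2}{1-f_0^2},\qquad w:=\left(\frac{\|\nabla f\|}{|\kappa|}\right)^{\frac{n-2}{n-1}},
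\end{equation}
which in a Schwarzschild exterior are both equal to $(s/r)^{n-2}$. They agree on $\dM$ and tend to zero at infinity. For the drift Laplacian
\begin{equation}\label{eq:L}
L:=\Delta-f^{-1}\langle\nabla f,\nabla\,\cdot\,\rangle
\end{equation}
one has $Lu=0$ and $Lw\geq0$, so $w\leq u$. At infinity this says $\mu\geq1$, and at the boundary it says $\rho\geq\mu^2$. The maximum principle also makes both inequalities strict unless $w\equiv u$.

The ingredients have a history. The inequality $Lw\geq0$ is a special case of the identities in \cite{MRS,NSIY,CCLS}, and comparing $\|\nabla f\|$ with its value in a model is a familiar technique \cite{PP,BS,CS}. For horizons with $n=3$, the pointwise bound $\rho\geq\mu^2$ is due to Reiris~\cite{Reiris}. Our contribution is the observation that the linear comparison of $w$ with affine functions of $f^2$ proves the whole of Theorems~\ref{thm:BH} and~\ref{thm:photon}. We are not aware of an earlier source for this argument, or for the pointwise bound when $n\geq4$.

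\subsection*{Outline}
Section~\ref{sec:prelims} fixes the setting and Section~\ref{sec:L} studies $u$ and $w$. The case $w\equiv u$ is identified in Section~\ref{sec:rigidity}, and the theorems are proved in Section~\ref{sec:ineq}. Section~\ref{sec:discussion} relates the argument to earlier ones. Only textbook results are used in the proofs.

\section{Preliminaries}\label{sec:prelims}
Manifolds are smooth and contain their boundary, and $\mathring M:=M\setminus\dM$. Our sign convention is $h(X,Y)=\langle\nabla_X\nu,Y\rangle$ and $H=\operatorname{tr}h$.

\subsection{Static vacuum systems and their asymptotics}
\begin{definition}[Asymptotically flat static vacuum systems]\label{def:static}
A \emph{static vacuum system} $(M^n,g,f)$ consists of a connected Riemannian manifold and a smooth function $f$ on $M$, positive on $\mathring M$, such that
\begin{equation}\label{eq:static}
\nabla^2f=f\Ric,\qquad\Delta f=0.
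\end{equation}
It is \emph{asymptotically flat of mass $m$} if $M$ is the union of a compact set containing $\dM$ and an end with coordinates $x$, ranging over the complement of a ball in $\R^n$, in which
\begin{equation}\label{eq:AF}
g_{ij}=\delta_{ij}+o_2(1),\qquad f=1-m|x|^{2-n}+o_2(|x|^{2-n})\qquad\text{as }|x|\to\infty.
\end{equation}
Here $\Psi=o_2(|x|^\alpha)$ means that $\partial^J\Psi=o(|x|^{\alpha-|J|})$ for $|J|\leq2$.
\end{definition}

This is the weakest decay admitted in \cite{CCLS}, namely $\tau=0$ in their notation. By \eqref{eq:static}, $g$ is scalar flat and the spacetime $(\R\times\mathring M,-f^2dt^2+g)$ is Ricci flat.

Let $m\neq0$, $r_0>0$, and $r_0^{n-2}\geq2m$. The \emph{Schwarzschild exterior} $\{r\geq r_0\}$ of mass $m$ is $[r_0,\infty)\times\Sph$ with
\begin{equation}\label{eq:Schw}
f=\sqrt{1-\frac{2m}{r^{n-2}}},\qquad
g=\frac{dr^2}{f^2}+r^2g_{\Sph}=\frac{r^{2(n-1)}}{(n-2)^2m^2}\,df^2+r^2g_{\Sph}.
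\end{equation}
For $r_0^{n-2}=2m$ this is the whole \emph{Schwarzschild system}. The second expression for $g$, with $f$ as coordinate, is then smooth up to the boundary. We identify two systems if there is an isometry that matches their lapse functions.

\begin{lemma}[Smarr formula]\label{lem:Smarr}
In the setting of Theorem~\ref{thm:point}, $f$ lies strictly between $f_0$ and $1$ on $\mathring M$, we have $\mu>0$, and
\begin{equation}\label{eq:Smarr}
\kappa=\frac{(n-2)\,m}{s^{n-1}}=\frac{(n-2)(1-f_0^2)\,\mu}{2s}.
\end{equation}
\end{lemma}
\begin{proof}
As $f$ is harmonic and tends to $1$, the strong maximum principle gives its range, and the Hopf lemma gives $(1-f_0)\kappa>0$. The flux $\kappa|\dM|$ of $\nabla f$ through $\dM$ equals its flux through large coordinate spheres, which tends to $(n-2)|\Sph|\,m$ by \eqref{eq:AF}. This is \eqref{eq:Smarr}, and $\mu>0$ follows.
\end{proof}

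Since $g$ is scalar flat, the Gau\ss\ equation on $\dM$ reads
\begin{equation}\label{eq:Gauss}
-2\Ric(\nu,\nu)=\scal_{\dM}-\tfrac{n-2}{n-1}H^2+\|\mathring h\|^2=\frac{(n-1)(n-2)(1-f_0^2)\,\rho}{s^2}.
\end{equation}

\subsection{Horizons and photon surfaces}
The boundary is a \emph{static horizon} if $f=0$ on it. A \emph{photon surface} is a connected, totally umbilic, timelike hypersurface $P$ of the spacetime. It is \emph{equipotential} if $f$ is constant on each component of each \emph{time-slice} $P\cap\{t=\mathrm{const}\}$. The next lemma is known, see \cite[Proposition 5.5]{CJV} for the photon surface case. We include a proof.

\begin{lemma}[Boundary data]\label{lem:bdry}
In the setting of Theorem~\ref{thm:BH} or~\ref{thm:photon}, $\kappa=\nu(f)$ is constant on $\dM$ and $\mathring h=0$. Moreover, $H=0$ on a horizon, and $f_0\Ric(\nu,\nu)=-\kappa H$ on a time-slice of an equipotential photon surface.
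\end{lemma}
\begin{proof}
As $f$ is constant on $\dM$, vectors $X,Y$ tangent to $\dM$ satisfy
\begin{equation}\label{eq:hess}
X(\kappa)=\nabla^2f(X,\nu)=f_0\Ric(X,\nu),\qquad\kappa\,h(X,Y)=\nabla^2f(X,Y).
\end{equation}
On a horizon, $\nabla^2f=0$ by \eqref{eq:static} and $\kappa>0$ by the Hopf lemma, which gives the claims.

Now let $\dM$ be a time-slice of $P$, and let $\eta$ be a unit normal of $P$. The spacetime derivative of $\eta$ along $P$ is $\overline\nabla\eta=\lambda\operatorname{id}$, where $\lambda$ is constant by the Codazzi equation and Ricci flatness. Along $\dM$ we may write $\eta=\cosh\theta\,\nu+\sinh\theta\,e_0$ with $e_0=f^{-1}\partial_t$. For $X$ tangent to $\dM$ we have $\overline\nabla_Xe_0=0$, so
\[
\lambda X=\cosh\theta\,\nabla_X\nu+X(\theta)\,(\sinh\theta\,\nu+\cosh\theta\,e_0).
\]
Thus $\theta$ is constant, and $\dM$ is totally umbilic with constant $H$. The Codazzi equation in $M$ gives $\Ric(X,\nu)=0$, so $\kappa$ is constant by \eqref{eq:hess}. Finally, $0=\Delta f=f_0\Ric(\nu,\nu)+\kappa H$.
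\end{proof}

\section{The functions $u$ and $w$ and their properties}\label{sec:L}
From now on we work in the setting of Theorem~\ref{thm:point}, with $u$, $w$, and $L$ as in \eqref{eq:uw} and \eqref{eq:L}. By Lemma~\ref{lem:Smarr}, $0<u<1$ on $\mathring M$ and $u=w=1$ on $\dM$, whatever the sign of the mass. The function $w$ is continuous on $M$ and smooth where it is positive.

\begin{lemma}[Solution and subsolution]\label{lem:sub}
On $\mathring M$ we have $Lu=0$. On $\mathring M\cap\{w>0\}$ we have $Lw\geq0$, and at a point where $Lw=0$ the level set of $f$ is umbilic.
\end{lemma}
\begin{proof}
First, $L(f^2)=2f\Delta f=0$. Next, put $\psi=\|\nabla f\|$. Bochner's formula and \eqref{eq:static} give
\[
\tfrac12\Delta\psi^2=\|\nabla^2f\|^2+\Ric(\nabla f,\nabla f)=\|\nabla^2f\|^2+\tfrac1{2f}\langle\nabla f,\nabla\psi^2\rangle,
\]
that is, $L\psi^2=2\|\nabla^2f\|^2$. Where $\psi>0$, the chain rule turns this into
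\[
Lw=\frac{n-2}{n-1}\,\frac{w}{\psi^2}\left(\|\nabla^2f\|^2-\frac n{n-1}\|\nabla\psi\|^2\right).
\]
The bracket is nonnegative by the refined Kato inequality. Indeed, take an orthonormal frame with $e_n=\nabla f/\psi$ and write $f_{ij}=\nabla^2f(e_i,e_j)$. Then $\|\nabla\psi\|^2=\sum_if_{in}^2$. The block $(f_{ij})_{i,j<n}$ equals $\psi h$, with $h$ the second fundamental form of the level set with respect to $e_n$, and it has trace $-f_{nn}$. Hence the bracket equals $\psi^2\|\mathring h\|^2+\frac{n-2}{n-1}\sum_{i<n}f_{in}^2$.
\end{proof}

\begin{lemma}[Behavior at infinity and at the boundary]\label{lem:limits}
As $|x|\to\infty$,
\begin{equation}\label{eq:infty}
u=(\mu+o(1))\,(s/|x|)^{n-2},\qquad w=(1+o(1))\,(s/|x|)^{n-2}.
\end{equation}
Along the geodesic $\gamma$ with $\gamma(0)=q\in\dM$ and $\dot\gamma(0)=\nu$,
\begin{equation}\label{eq:limit}
\lim_{t\searrow0}\frac{1-w}{1-u}(\gamma(t))=\frac{\rho(q)}{\mu^2}.
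\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:AF}, $1-f^2\sim2m|x|^{2-n}$ and $\|\nabla f\|\sim(n-2)|m||x|^{1-n}$. With \eqref{eq:Smarr}, this gives \eqref{eq:infty}. Near $\dM$, equation \eqref{eq:static} gives
\[
dw=f\cdot\frac{n-2}{n-1}\,\frac{w}{\|\nabla f\|^2}\Ric(\nabla f,\cdot),\qquad du=-f\cdot\frac{2\,df}{1-f_0^2}.
\]
The factor $f$ cancels in the quotient $dw(\dot\gamma)/du(\dot\gamma)$. So, also when $f_0=0$, l'H\^opital's rule shows that the limit in \eqref{eq:limit} is
\[
-\frac{(n-2)(1-f_0^2)}{2(n-1)\kappa^2}\Ric(\nu,\nu).
\]
By \eqref{eq:Smarr} and \eqref{eq:Gauss}, this equals $\rho(q)/\mu^2$.
\end{proof}

The coefficients of $L$ are smooth on $\mathring M$, so the strong maximum principle \cite[Theorem~3.5]{GT} applies there: a smooth function $\varphi$ with $L\varphi\geq0$ near a local maximum point is constant near that point.

\begin{lemma}[Comparison]\label{lem:comp}
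Let $0\leq a<b\leq1$, and let $v$ be an affine function of $u$ that is nonnegative on $N=\{a\leq u\leq b\}$. If $w\leq v$ on $\{u=a\}\cup\{u=b\}$, then $w\leq v$ on $N$.
\end{lemma}
Note that $\{u=0\}$ is empty, so that for $a=0$ there is no condition at the lower end.
\begin{proof}
Suppose not. Since $v\geq0$ and $w\to0$ at infinity, $w-v$ attains a positive maximum over $N$, on a nonempty compact set $Z\subset\{a<u<b\}\subset\mathring M$. On $Z$ we have $w>0$, so $L(w-v)\geq0$ near $Z$ by Lemma~\ref{lem:sub}. By the strong maximum principle, $Z$ is open. This is impossible because $M$ is connected and not compact.
\end{proof}

\section{Identifying the Schwarzschild geometry}\label{sec:rigidity}
\begin{proposition}[Rigidity]\label{prop:rigid}
If $w\equiv u$, then $\rho\equiv\mu=1$ and $(M,g,f)$ is the Schwarzschild exterior $\{r\geq s\}$ of mass $m$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:limits} gives $\rho\equiv\mu=1$. Set $r:=s\,u^{-1/(n-2)}$, a smooth function of $f$ with range $[s,\infty)$. By \eqref{eq:Smarr}, the identities $\mu=1$ and $w=u$ become
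\[
1-f^2=\frac{2m}{r^{n-2}},\qquad\|\nabla f\|=\frac{(n-2)|m|}{r^{n-1}}.
\]
Thus $f$ has no critical points. It is a proper map onto the half-open interval $I$ from $f_0$ to $1$, so the flow of $\nabla f/\|\nabla f\|^2$ identifies $M$ with $I\times\dM$. There $g=\|\nabla f\|^{-2}df^2+g_f$, where $g_f$ is the metric of the level sets.

As $Lw=Lu=0$, these level sets are totally umbilic by Lemma~\ref{lem:sub}. Hence $\partial_fg_f$ is pointwise a multiple of $g_f$, and $g_f=\phi^2g_{\dM}$ for a positive function $\phi$ with $\phi=1$ on $\dM$. The equation $\Delta f=0$ now reads $\partial_f(\phi^{n-1}\|\nabla f\|)=0$, so $\phi=r/s$. Therefore $g$ has the form \eqref{eq:Schw} with $\sigma:=s^{-2}g_{\dM}$ in place of $g_{\Sph}$.

Fix a $2$-plane tangent to $\dM$, with sectional curvature $K$ for $\sigma$. The corresponding plane at radius $r$ has sectional curvature $(K-f^2)/r^2$ for $g$. By \eqref{eq:AF} this is $o(|x|^{-2})$, and $r/|x|\to1$ by \eqref{eq:infty}. Hence $K=1$. The closed connected manifold $(\dM,\sigma)$ is therefore covered by the unit sphere. Its volume is $|\Sph|$ by the definition of $s$, so the covering is an isometry.
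\end{proof}

\section{The gradient estimate and the geometric inequalities}\label{sec:ineq}
\begin{proposition}[Gradient estimate]\label{prop:grad}
Either $w\equiv u$, or there is an $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:strict}
w\leq u-\varepsilon\min\{u,1-u\}\qquad\text{on }M.
\end{equation}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:comp} with $[a,b]=[0,1]$ and $v=u$ gives $w\leq u$. The set $\{w=u\}\cap\mathring M$ is closed in $\mathring M$. Since $w>0$ on it, it is also open by Lemma~\ref{lem:sub} and the strong maximum principle. So either $w\equiv u$, or $w<u$ on $\mathring M$.

In the second case, there is an $\varepsilon\in(0,1)$ with $w\leq\frac{1-\varepsilon}2$ on the compact set $\{u=\frac12\}$. Now apply Lemma~\ref{lem:comp} on $[0,\frac12]$ with $v=u-\varepsilon u$, and on $[\frac12,1]$ with $v=u-\varepsilon(1-u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
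If $w\equiv u$, then (a) holds by Proposition~\ref{prop:rigid}. Otherwise \eqref{eq:strict} gives $w/u\leq1-\varepsilon$ near infinity and $(1-w)/(1-u)\geq1+\varepsilon$ near $\dM$. By Lemma~\ref{lem:limits}, $1/\mu\leq1-\varepsilon$ and $\rho/\mu^2\geq1+\varepsilon$, which implies (b). The two cases exclude each other, since $\mu=1$ in any Schwarzschild exterior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BH}]
By Lemma~\ref{lem:bdry}, Theorem~\ref{thm:point} applies with $f_0=0$ and $h=0$. The radicand in \eqref{eq:BH} is the mean value $\bar\rho$ of $\rho$ over $\dM$. So \eqref{eq:BH} says $\sqrt{\bar\rho}\geq\mu\geq1$, and \eqref{eq:BH2} says $\bar\rho\geq1$. All three are equalities in case (a), where $s^{n-2}=2m$ and the exterior is the whole Schwarzschild system. All three are strict in case (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:photon}]
By Lemma~\ref{lem:bdry}, Theorem~\ref{thm:point} applies with $\mathring h=0$, and \eqref{eq:photon} says $\sqrt\rho\geq\mu\geq1$. The next two assertions restate $\mu>0$ and $\rho\geq1$. Inserting \eqref{eq:Smarr} and \eqref{eq:Gauss} into $f_0\Ric(\nu,\nu)=-\kappa H$, we find $H=(n-1)f_0\rho/(\mu s)$. Hence, by \eqref{eq:murho} and $\rho\geq\mu^2$,
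\[
\frac{s^2\scal_{\dM}}{(n-1)(n-2)}=(1-f_0^2)\,\rho+f_0^2\,\frac{\rho^2}{\mu^2}\geq\rho.
\]
So \eqref{eq:cond} forces $\rho\leq1$, which excludes case (b).
\end{proof}

\section{Discussion}\label{sec:discussion}
\subsection{Convexity along the level sets}
Lemma~\ref{lem:comp} shows that $t\mapsto\max_{\{u=t\}}w$ is convex on $(0,1]$, much as in Hadamard's three circles theorem. The inequalities $1/\mu\leq1\leq\rho/\mu^2$ compare the slopes at the two ends of this interval with the slope of the chord.

\subsection{Comparison with the integral proofs}
The identity of \cite[Theorem 1.5]{CCLS} depends on parameters $p,c,d$. For $p=2-\frac1{n-1}$, $c=0$, and $d=1$, its vector field is a multiple of $f^{-1}\nabla w$, and $\diver(f^{-1}\nabla w)=f^{-1}Lw$. For $n=3$ this exponent goes back to~\cite{MRS}. In Euclidean space, the subharmonicity of $\|\nabla f\|^{(n-2)/(n-1)}$ for harmonic $f$ is due to Stein and Weiss~\cite{SW}. Integral proofs find this exponent the hardest, because the vector field is singular at critical points of $f$, see \cite{AMO,CCLS}. In Lemma~\ref{lem:comp}, a positive maximum of $w-v$ cannot occur at such a point, so the difficulty does not arise.

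The shortest earlier proofs known to us for general $n$ avoid the singularity by taking Robinson's exponent $p=3$ in \cite{AM,NSIY,CCLS}. They construct weighted vector fields, directly or through a conformal change, and write their divergences as sums of squares involving an auxiliary tensor. They then integrate two such identities and evaluate the fluxes at the boundary and at infinity. Here these steps are replaced by Bochner's formula and one comparison lemma. The only integration is the Smarr formula, and the inequalities use only the leading terms of $g$, $f$, and $df$ at infinity.

\subsection{Comparison with other uses of the maximum principle}
Sharp gradient bounds by the maximum principle were obtained by Payne and Philippin~\cite{PP} for Euclidean harmonic functions and by Beig and Simon~\cite{BS} for static fluids. With a cosmological constant, Chru\'sciel and Simon~\cite{CS} and Borghini and Mazzieri~\cite{BoMa} deduce mass and area inequalities from such bounds. Our way of reading off the estimate at the horizon and at infinity follows this tradition. In~\cite{NSIY}, the maximum principle for $L$ is applied to an electrovacuum version of $f^2$ to determine the electric potential, and Hwang~\cite{Hwang} is credited there with applying the maximum principle to $\|\nabla f\|^{-1}$.

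The closest conclusions are those of Reiris~\cite{Reiris}. For horizons with $n=3$, he proves $\mu\geq1$, the pointwise curvature bound, and a sharp gradient estimate. His proof of the first two rests on a quantity that is monotone along geodesics of $f^2g$ and is specific to that dimension.

\end{document}
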